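\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
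\newcommand{\Om}{\Omega^{\Spin}}
\newcommand{\tOm}{\tilde\Omega^{\Spin}}
\newcommand{\Snb}{S^1_{\rm nb}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Orientations of moduli spaces and\\ $E_8$-bundles on $X\times T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce and Upmeier proved that, for a long list of gauge groups, the moduli
spaces of connections on a compact spin $7$-manifold, or on a compact spin
$8$-manifold $X$ satisfying a condition on $\Sq^2$, are orientable, and that a
flag structure orients them. Their theorem supplies the orientations used in
Donaldson--Thomas theory of Calabi--Yau $4$-folds. Its proof depends on
spectral sequence computations of the spin bordism groups of several loop
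spaces.

We give a short proof of the whole theorem which avoids these computations.
We write the obstruction to orientability as a mod $2$ index on $X\times T^2$.
The action of $\SL(2,\Z)$ on the torus forces this index to equal its own
failure of additivity, which is an elementary characteristic number.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s1}

An enumerative invariant counts the points of a moduli space with signs, and
the signs come from an orientation. We have three counting problems in mind:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] $G_2$-instantons on a compact $7$-manifold \cite{DoSe,DoTh};
\item[(b)] $\Spin(7)$-instantons on a compact $8$-manifold \cite{DoSe,DoTh};
\item[(c)] coherent sheaves and complexes on a Calabi--Yau $4$-fold
\cite{BoJo,OhTh}.
\end{itemize}
All three lead to the same question. Let $X$ be a compact, connected
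Riemannian spin manifold of dimension $n=7$ or $8$. Write $\sD_X$ for its real
Dirac operator, meaning the positive Dirac operator if $n=8$. For a principal
$G$-bundle $P\to X$, let $\cB_P$ be the stack of connections on $P$ modulo
gauge. An \emph{orientation} of $\cB_P$ is a continuous, gauge-invariant
orientation of the determinant lines of $\sD_X$ twisted by $\ad P$. One asks
when orientations exist, and what data on $X$ will single one out.

When $n=8$ the answer involves the condition
\begin{equation}
\int_X\beta\cup\Sq^2\beta=0\ \text{ in }\Z_2
\qquad\text{for all }\beta\in H^3(X,\Z).
\tag{$*$}\label{star}
\end{equation}
Here and below, reduction mod $2$ is left out of the notation. The data is a
\emph{flag structure}, recalled in \S\ref{s4}. The purpose of this paper is to
give a short proof of the following theorem of Joyce and Upmeier
\cite[Th.~1.3, Rem.~1.4(i)]{JU}.

\begin{thm}
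\label{main}
Let $G$ be one of the compact Lie groups
\begin{equation}
E_8,\ E_7,\ E_6,\ G_2,\ \Spin(3),\ \SU(m),\ \U(m),\ \Spin(2m)
\qquad(m\ge1),
\label{list}
\end{equation}
with $E_6,E_7$ simply-connected.

\smallskip\noindent{\bf(a)} If $n=7$, then every $\cB_P$ is orientable. A flag
structure on $X$, together with an orientation of $\det\sD_X$, determines an
orientation of every $\cB_P$.

\smallskip\noindent{\bf(b)} The same holds if $n=8$ and $X$ satisfies
\eqref{star}.

\smallskip\noindent{\bf(c)} If $n=8$ and \eqref{star} fails, then $\cB_P$ is
non-orientable for every $E_8$-bundle~$P$.
\end{thm}

\begin{rem}
For $\SU(m)$ and $n=7$, orientability goes back to Walpuski \cite{Walp}. Flag
structures on $7$-manifolds were introduced by Joyce \cite{Joyc}, and part (a)
for $\SU(m)$ and $\U(m)$ was first proved in \cite{JoUp}. Part (b) for these
two groups was asserted without \eqref{star} in \cite[Th.~1.11]{CGJ}. That
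assertion is false, as \cite{JU} shows.
\end{rem}

The instanton moduli spaces in problems (a), (b) lie inside $\cB_P$ and
inherit its orientations \cite[\S4]{JTU}. For problem (c) we recover
\cite[Th.~1.10]{JU}. As in that paper, $\det\sD_X$ is regarded as oriented
when $X$ is Calabi--Yau.

\begin{thm}
\label{cy}
Let $X$ be a projective Calabi--Yau $4$-fold satisfying \eqref{star}. Let
$\cM=\coprod_{\alpha\in K^0_{\rm top}(X)}\cM_\alpha$ be the moduli stack of
objects of $D^b\mathrm{coh}(X)$. Then $\cM$ is orientable in the sense of
{\rm\cite{BoJo}}, and a flag structure on $X$ determines an orientation. If
$c_2(\alpha)=c_1(\alpha)^2$ in $H^4(X,\Z)$, then $\cM_\alpha$ has a canonical
orientation, for which no flag structure is needed.
\end{thm}

The difficulty in these theorems is to find the sign by which a gauge
transformation acts on orientations when $n=8$. In \cite[\S\S15, 17, 18]{JU}
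it is extracted from the spin bordism groups of $K(\Z,3)$, $K(\Z_2,3)$ and the
free loop spaces of $K(\Z,4)$, $K(\Z_2,4)$. This requires several interlocking
spectral sequences with higher differentials. Karpov's recent extension to
noncompact $4$-folds \cite{Karp} builds on the bordism calculations of
\cite{JU}, and we know of no earlier proof that avoids them.

Our argument is the following. It suffices to treat $G=E_8$. Then a bundle is
a class $a\in H^4$, and a gauge transformation gives a class
$\beta\in H^3(X,\Z)$. Let $f(a)\in\Z_2$ be the mod $2$ index of the adjoint
bundle on the $10$-manifold $X\times T^2$, and let $t_1,t_2$ be the standard
basis of $H^1(T^2,\Z)$. The sign we want turns out to be $(-1)^{f(\beta t_1)}$.
The torus has a spin structure invariant under $\SL(2,\Z)$, and for this spin
structure
\[
f(\beta t_1)=f(\beta t_2)=f(\beta t_1+\beta t_2).
\]
On the other hand $f(a+b)=f(a)+f(b)+\int a\cup\Sq^2b$, by a one-page argument
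which uses the homology of $K(\Z,4)$ only up to degree $6$. Hence
$f(\beta t_1)=\int_X\beta\cup\Sq^2\beta$.

\begin{rem}
{\bf(i)} The formula for $f(a+b)$ is due to Diaconescu, Moore and Witten
\cite[(3.13)]{DMW}. We prove it in full in \S\ref{s7}, following their idea of
passing to a smash product and testing on $\CP^3\times S^2\times S^2$. The
reduction to $E_8$ in \S\ref{s5} is the one in \cite[\S11.2]{JU}, and the
self-intersection count in \S\ref{s8} is adapted from \cite[\S19.2]{JU}. The
step we believe to be new is the use of the torus in Theorem~\ref{monodromy}.

\smallskip\noindent{\bf(ii)} We take definitions from \cite{JU}, but none of
its theorems. Orientability needs only classical index theory and topology.
To speak about flag structures we also use Upmeier's theorem that orientations
propagate along bordisms \cite{Upme}. The definition of flag structure in
dimension $8$ presupposes a computation of Stong \cite{Ston}, which has no
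other role here. Theorem \ref{cy} uses the comparison theorem of \cite{CGJ},
as its proof in \cite{JU} does.

\smallskip\noindent{\bf(iii)} The monograph \cite{JU} has other results, on
calibrated submanifolds, Floer gradings and flag structures factoring through
$K(\Z_2,4)$. We do not treat these.
\end{rem}

After background in \S\ref{s2}, we compute the action of $E_8$ gauge
transformations in \S\ref{s3}, discuss flag structures in \S\ref{s4}, and pass
to the other groups in \S\ref{s5}. Theorems \ref{main} and \ref{cy} are
deduced in \S\ref{s6}. Two proofs are postponed to \S\S\ref{s7}--\ref{s8}.

\section{Background from topology and index theory}
\label{s2}

\subsection{\texorpdfstring{$E_8$}{E8}-bundles}

Write $K=K(\Z,4)$. By Bott and Samelson \cite{BoSa}, $\pi_i(E_8)=0$ for
$3\ne i\le14$, and $\pi_3(E_8)\cong\Z$ is generated by the subgroup $\SU(2)$
of any root. So there is a $16$-connected map $BE_8\to K$. In the dimensions
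that concern us, an $E_8$-bundle $Q\to Y$ is therefore classified by a class
$a(Q)\in H^4(Y,\Z)$. We write $Q_a$ for a bundle with class $a$.

Let $\SU(3)\subset E_8$ correspond to two adjacent nodes of the Dynkin
diagram. We fix the sign of $a$ so that it restricts to $c_2$ on $B\SU(3)$. As
a real representation of this subgroup,
\begin{equation}
\mathfrak e_8\cong\mathfrak{su}(3)\oplus(\C^3)^{\oplus27}\oplus\R^{78}.
\label{branch}
\end{equation}

\subsection{Indices}
\label{s22}

A closed spin $d$-manifold $Y$ has an index map
$\ind_Y:KO(Y)\to KO^{-d}({\rm pt})$, with target $\Z,\Z_2,\Z_2$ for
$d=8,9,10$. It is the pushforward in $KO$-theory, and also the (mod $2$) index
of the twisted Dirac operator \cite{AtSi,LaMi}. It is a spin bordism
invariant. We use the following standard facts, where $\Snb$ is the circle
with its non-bounding spin structure.
\begin{itemize}
\setlength{\itemsep}{0pt}
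\item[(I1)] If $d=8$ then $\ind_YV=\int_Y\hat A(Y)\ch(V\otimes\C)$.
\item[(I2)] If $d=8$ or $9$ then $\ind_{Y\times\Snb}V=\ind_YV\bmod2$.
\item[(I3)] If $d=10$ and $V$ underlies a complex bundle $E$, then
$\ind_YV=\int_Y\hat A(Y)\ch E\bmod2$.
\end{itemize}

\begin{dfn}
For $d=8,9,10$ and $a\in H^4(Y,\Z)$, put
\[
f_Y(a)=\ind_Y(\ad Q_a-\R^{248}).
\]
This defines a homomorphism on $\Om_d(K)$, and $f_Y(0)=0$.
\end{dfn}

\subsection{Orientation torsors}

\begin{dfn}
Let $X$ be closed and spin, of dimension $n=7$ or $8$. For a real vector
bundle $V\to X$, let $\sO(X,V)$ be the $\Z_2$-torsor of continuous
orientations of $\det(\sD_X\otimes V)$ over the contractible space of metrics
and connections. It takes direct sums to tensor products, and is canonically
trivial if $V$ is complex. For a principal $G$-bundle $P\to X$, the torsor of
\emph{normalized orientations} is
\[
\sN(X,P)=\sO(X,\ad P)\otimes\sO(X,X\times\g)^{-1}.
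\]
This defines a functor $\sN_G$ on the groupoid $\cP_G(X)$ of principal
$G$-bundles on $X$ and isotopy classes of isomorphisms. A
\emph{trivialization} of $\sN_G$ is a choice of element of each $\sN(X,P)$,
preserved by all isomorphisms of bundles.
\end{dfn}

A gauge transformation $\gamma\in\Aut(P)$ acts on both $\sO(X,\ad P)$ and
$\sN(X,P)$ by a sign $(-1)^{\mu(\gamma)}$. Thus $\cB_P$ is orientable if and
only if $\mu\equiv0$. Orient $\g$ once and for all. Then an orientation of
$\det\sD_X$ trivializes $\sO(X,X\times\g)$, and so turns a trivialization of
$\sN_G$ into an orientation of every $\cB_P$.

Let $Q_\gamma\to X\times S^1$ be the mapping torus of $\gamma$. Give
$T^2=\Snb\times\Snb$ the product spin structure. Then
\begin{equation}
\mu(\gamma)=
\begin{cases}
\ind_{X\times S^1}(\ad Q_\gamma-\ad P)\bmod2, & n=7,\\
\ind_{X\times T^2}(\ad Q_\gamma-\ad P), & n=8,
\end{cases}
\label{mu}
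\end{equation}
where in the second line $Q_\gamma$ is pulled back using the first circle.
Indeed, for $n=7$, $\mu(\gamma)$ is the parity of the spectral flow around the
loop of operators defined by $\gamma$, and the spectral flow is an index on
$X\times S^1$ \cite[\S7]{APS}. For $n=8$, the families index theorem
\cite{AtSi} identifies $\mu(\gamma)$ with the pushforward of
$\ad Q_\gamma-\ad P$ to $\widetilde{KO}(S^1)=\Z_2$. Pushing forward along
$S^1$ maps this group isomorphically to $KO^{-1}({\rm pt})$, and (I2) then
adds the second circle.

The next result is needed only for flag structures. For $n=7$ it is the mod
$2$ reduction of the $\Z$-valued statement in \cite{Upme}.

\begin{thm}[Upmeier {\cite[Th.~3.1, \S3.2]{Upme}}]
\label{upmeier}
A spin bordism $(W,Q)$ from $(X_0,P_0)$ to $(X_1,P_1)$ induces an isomorphism
$\sN(X_0,P_0)\to\sN(X_1,P_1)$, which depends only on $(W,Q)$ up to bordism
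relative to the boundary. This makes $\sN$ a symmetric monoidal functor from
the bordism category to $\Z_2$-graded $\Z_2$-torsors. The degree of $\sN(X,P)$
is $\ind_X(\ad P-\g)\bmod2$ if $n=8$, and $0$ if $n=7$. Cylinders act by
parallel transport, and a closed $(W,Q)$ acts on $\sN(\emptyset)=\{\pm1\}$ by
$(-1)^{\ind_W(\ad Q-\g)}$.
\end{thm}

\section{Indices of \texorpdfstring{$E_8$}{E8}-bundles}
\label{s3}

\subsection{Dimensions 8 and 10}

We need two properties of $f_Y$, both of which are proved in \S\ref{s7}. The
first was observed by Witten \cite{Witt}, and the second is from \cite{DMW}.

\begin{thm}
\label{index}
Let $Y$ be a closed spin manifold and $a,b\in H^4(Y,\Z)$.

\smallskip\noindent{\bf(a)} If $\dim Y=8$ then $f_Y(a)\equiv\int_Ya^2\bmod2$.

\smallskip\noindent{\bf(b)} If $\dim Y=10$ then
$f_Y(a+b)=f_Y(a)+f_Y(b)+\int_Ya\cup\Sq^2b$.
\end{thm}

\subsection{The action of gauge transformations}

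\begin{thm}
\label{monodromy}
Let $P\to X$ be an $E_8$-bundle with class $a$, and let $\gamma\in\Aut(P)$.
Write $a(Q_\gamma)=a+\beta t$, where $\beta\in H^3(X,\Z)$ and $t$ generates
$H^1(S^1,\Z)$. Then
\[
\mu(\gamma)=0\quad\text{if }n=7,\qquad
\mu(\gamma)=\int_X\beta\cup\Sq^2\beta\quad\text{if }n=8.
\]
For each $P$, every $\beta\in H^3(X,\Z)$ arises from some $\gamma$.
\end{thm}

\begin{proof}
The bundle $Q_{a+\beta t}$ restricts to $P$ on $X$, so it is a mapping torus.
This proves the last statement. If $n=7$, then \eqref{mu} and Theorem
\ref{index}(a) give
\[
\mu(\gamma)\equiv\int_{X\times S^1}\bigl((a+\beta t)^2-a^2\bigr)
=2\int_{X\times S^1}a\,\beta t\equiv0\pmod2.
\]

Let $n=8$ and $f=f_{X\times T^2}$. By \eqref{mu} and Theorem \ref{index}(b),
\[
\mu(\gamma)=f(a+\beta t_1)-f(a)
=f(\beta t_1)+\int_{X\times T^2}a\cup\Sq^2(\beta t_1)=f(\beta t_1),
\]
since the integrand is pulled back from the $9$-manifold $X\times S^1$.

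The spin structure on $T^2$ is that of the translation-invariant framing.
Since $\SL(2,\R)$ is connected, $\SL(2,\Z)$ preserves this framing up to
homotopy, and hence preserves the spin structure. The primitive classes $t_1$,
$t_2$ and $t_1+t_2$ lie in one $\SL(2,\Z)$-orbit. Therefore
\[
f(\beta t_1)=f(\beta t_2)=f(\beta t_1+\beta t_2)=\mu(\gamma).
\]
Apply Theorem \ref{index}(b) to $\beta t_1$ and $\beta t_2$. As
$\Sq^2(\beta t_2)=(\Sq^2\beta)t_2$, we obtain
\[
\mu(\gamma)=2\mu(\gamma)+\int_{X\times T^2}\beta t_1\cup(\Sq^2\beta)t_2
=\int_X\beta\cup\Sq^2\beta\qquad\text{in }\Z_2.\qedhere
\]
\end{proof}

\section{Flag structures}
\label{s4}

\subsection{Dimension 7}

\begin{dfn}[{\cite[\S3.1]{Joyc}, \cite[\S10.1]{JU}}]
A \emph{flagged submanifold} $(L,s)$ of $X^7$ is a closed oriented
$3$-submanifold $L$ with a nowhere zero normal vector field $s$. Write $L'$
for a small push-off of $L$ along $s$. Suppose that $(L_0,s_0)$ and
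$(L_1,s_1)$ are disjoint and homologous. Choose an integral $4$-chain $C$ with
$\partial C=L_1-L_0$, and let $D=(L_1'-L_0')\bullet C$ be the intersection
number. A \emph{flag structure} assigns a sign $F(L,s)$ to each flagged
submanifold, so that for all such pairs
\begin{equation}
F(L_1,s_1)=(-1)^DF(L_0,s_0).
\label{flag7}
\end{equation}
The definition also prescribes how $F(L,s)$ changes with $s$, but we will only
use \eqref{flag7}.
\end{dfn}

We prove the next theorem in \S\ref{s8}.

\begin{thm}
\label{flagthm7}
A flag structure on a closed spin $7$-manifold $X$ determines a trivialization
of $\sN_{E_8}$ on $\cP_{E_8}(X)$.
\end{thm}

\subsection{Dimension 8}

\begin{dfn}[{\cite[\S9.5, \S10.2]{JU}}]
\label{flag8}
Consider the bordism category of closed spin $8$-manifolds with a map $a$ to
$K$. Fix a symmetric monoidal functor $\sH$ from this category to
$\Z_2$-graded $\Z_2$-torsors, such that:
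\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] $\sH(X,a)$ has degree $\int_Xa^2\bmod2$;
\item[(ii)] every closed $9$-manifold with $a=0$ acts trivially;
\item[(iii)] $\HP^2\times\Snb$, with $a$ a generator of $H^4(\HP^2,\Z)$, acts
by $-1$.
\end{itemize}
A \emph{flag structure} on $X^8$ is a choice of element of $\sH(X,a)$ for each
$a:X\to K$, preserved by all bordisms whose underlying manifold is
$X\times[0,1]$.
\end{dfn}

The definition is unambiguous because (i)--(iii) fix $\sH$ up to monoidal
natural isomorphism. To see this, recall from Stong \cite{Ston} that
$\tOm_9(K)\cong\Z_2$ and that $\Om_8(K)$ is free abelian. By the first fact,
the ratio of two such functors is even and trivial on automorphisms. It
therefore defines an abelian extension of $\Om_8(K)$ by $\Z_2$. By the second
fact this extension splits, and a splitting is an isomorphism of the two
functors.

\begin{thm}
\label{flagthm8}
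Flag structures on a closed spin $8$-manifold $X$ correspond bijectively to
trivializations of $\sN_{E_8}$ on $\cP_{E_8}(X)$. They exist if and only if
\eqref{star} holds.
\end{thm}

\begin{proof}
As $BE_8\to K$ is $16$-connected, the bordism categories of $E_8$-bundles and
of maps to $K$ are equivalent, and so are their versions for fixed $X$. By
Theorem \ref{upmeier} we may thus view $\sN_{E_8}$ as a functor of the kind in
Definition \ref{flag8}. It satisfies (i) by Theorem \ref{index}(a), and (ii)
because $f_Y(0)=0$. It satisfies (iii) by (I2) and Theorem \ref{index}(a),
since $\int_{\HP^2}a^2=1$.

Hence $\sH\cong\sN_{E_8}$. We fix one such isomorphism, independently of $X$.
(The same convention is made in \cite[\S11.2]{JU}.) This gives the bijection.
A trivialization exists exactly when all gauge transformations act trivially,
and by Theorem \ref{monodromy} this is equivalent to \eqref{star}.
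\end{proof}

\section{Factorization through \texorpdfstring{$E_8$}{E8}}
\label{s5}

\begin{prop}
\label{reduce}
For $G$ in \eqref{list} and $n=7,8$, there are a functor
$\sT:\cP_G(X)\to\cP_{E_8}(X)$ and an isomorphism
$\sN_G\cong\sN_{E_8}\circ\sT$, both natural under spin diffeomorphisms of $X$.
If $G=\U(m)$ then $a(\sT P)=c_2(P)-c_1(P)^2$.
\end{prop}

\begin{proof}
Call a homomorphism $\iota:G\to H$ \emph{admissible} if
$\mathfrak h\cong\g\oplus\mathfrak m\oplus\R^k$ as real representations of
$G$, with $\mathfrak m$ complex and $\R^k$ trivial. Fix such a splitting. The
complex summand has canonically trivial orientation torsor, and the trivial
summand cancels in the normalization. So $\sN(X,P)\cong\sN(X,P\times_GH)$,
naturally in $X$ and $P$. Composites of admissible homomorphisms are
admissible, and so are the following:
\[
\begin{array}{l|l}
\iota&\mathfrak m\\ \hline
\U(m)\to\SU(m+1)&\C^m\otimes\det\\
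\SU(m)\to\Spin(2m)&\Lambda^2\C^m\\
G_2\to\Spin(8)&\R^7\otimes\C\\
\Spin(2m)\to\Spin(2m+2)&\R^{2m}\otimes\C\\
E_7,\ E_6,\ \Spin(14)\to E_8&\text{the positive root spaces outside }\g_\C
\end{array}
\]
In the last row, the homomorphisms come from the subdiagrams $E_7,E_6,D_7$ of
the Dynkin diagram of $E_8$.

Since $\Spin(3)=\SU(2)$, every $G$ in \eqref{list} now has an admissible
homomorphism either to $E_8$, or to $\Spin(2l)$ for some $l>7$. In the first
case we are done. In the second, the Stiefel manifold $\Spin(2l)/\Spin(14)$ is
$13$-connected, so $\cP_{\Spin(14)}(X)\to\cP_{\Spin(2l)}(X)$ is an
equivalence. This equivalence identifies the functors $\sN$, because
$\Spin(14)\to\Spin(2l)$ is admissible. We invert it and then use
$\Spin(14)\to E_8$.

Finally let $G=\U(m)$, and let $E$ be the rank $m$ bundle of $P$. Then $\sT P$
is formed from the $\SU(m+1)$-bundle $E\oplus\det E^*$. A root subgroup
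$\SU(2)\subset\SU(m+1)$ goes to a root subgroup of $E_8$, so
$a(\sT P)=c_2(E\oplus\det E^*)=c_2(E)-c_1(E)^2$.
\end{proof}

\section{Applications to moduli spaces}
\label{s6}

\subsection{Gauge theory}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce}, $\gamma\in\Aut(P)$ acts on $\sN(X,P)$ as
$\sT\gamma$ acts on $\sN(X,\sT P)$. By Theorem \ref{monodromy} this action is
trivial if $n=7$, or if $n=8$ and \eqref{star} holds. So $\cB_P$ is
orientable.

A flag structure trivializes $\sN_{E_8}$ by Theorem \ref{flagthm7} or
\ref{flagthm8}, and hence trivializes $\sN_G\cong\sN_{E_8}\circ\sT$. An
orientation of $\det\sD_X$ turns this into an orientation of every $\cB_P$.
The conventions used are independent of $X$, so the construction is invariant
under spin diffeomorphisms. This proves (a) and (b). Part (c) holds because
every $\beta$ occurs in Theorem \ref{monodromy}.
\end{proof}

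\subsection{Calabi--Yau 4-folds}

We use the comparison theorem of Cao, Gross and Joyce \cite[Th.~1.15]{CGJ},
combined with stabilization as in \cite[\S2.4]{JTU}, in the following form.
Given $\alpha\in K^0_{\rm top}(X)$, put $k=\max(5-\rank\alpha,0)$. There is a
$\U(m)$-bundle $P$, unique up to isomorphism, with class
$\alpha+k[\mathcal O_X]$. \emph{An orientation of $\cB_P$ induces an
orientation of $\cM_\alpha$.} This result is unaffected by the error in
\cite[Th.~1.11]{CGJ}; see \cite[\S13.1]{JU}.

\begin{proof}[Proof of Theorem \ref{cy}]
The first assertions follow by applying Theorem \ref{main}(b) to these bundles
$P$. If $c_2(\alpha)=c_1(\alpha)^2$ then $a(\sT P)=0$, so $\sT P$ is
isomorphic to $X\times E_8$. The torsor $\sN(X,X\times E_8)$ has a canonical
element by definition. Transport it to $\sN(X,\sT P)\cong\sN(X,P)$. By
\eqref{star} and Theorem \ref{monodromy}, the result does not depend on the
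isomorphism $\sT P\cong X\times E_8$. This orients $\cB_P$, and so
$\cM_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{index}}
\label{s7}

\subsection{Part (a)}

An $\SU(3)$-bundle $E$ has $\ch E=3-c_2+\frac12c_3+\frac1{12}c_2^2$ up to
degree $8$. By \eqref{branch}, the complexified adjoint bundle of the
associated $E_8$-bundle has Chern character
\[
\ch E\,\ch\bar E-1+27(\ch E+\ch\bar E)+78=248-60c_2+6c_2^2.
\]
Since $H^*(BE_8,\Q)=\Q[a]$ in these degrees, we have
$\ch(\ad Q_a\otimes\C)=248-60a+6a^2$ for every $E_8$-bundle. Let
$\lambda=\frac12p_1(Y)$ be the spin characteristic class. Then (I1) gives
$f_Y(a)=\int_Y(6a^2+5\lambda a)$. Modulo $2$, the class $\lambda$ is $w_4(Y)$,
which on a spin manifold is the fourth Wu class. So
$f_Y(a)\equiv\int_Y\lambda a\equiv\int_Ya^2$.

\subsection{Part (b)}

Define homomorphisms $\delta,\sigma:\Om_{10}(K\times K)\to\Z_2$ by
\[
\delta[Y,a,b]=f_Y(a+b)-f_Y(a)-f_Y(b),\qquad
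\sigma[Y,a,b]=\int_Ya\cup\Sq^2b.
\]
We show that $\delta$ vanishes on the kernel of $\sigma$, and that
$\delta\ne0$. Together these give $\delta=\sigma$.

\smallskip\noindent\emph{Step 1: $\delta$ vanishes on $\ker\sigma$.}
Put $J=K\wedge K$. Since $\delta[Y,a,b]=0$ when $a=0$ or $b=0$, the map
$\delta$ vanishes on the image of $\Om_{10}(K\vee K)$. This image is the
kernel of $\Om_{10}(K\times K)\to\tOm_{10}(J)$. So it is enough to show that a
class with $\sigma=0$ maps to zero in $\tOm_{10}(J)$.

The groups $H_4,H_5,H_6$ of $K$ are $\Z,0,\Z_2$, and the last is detected by
$\Sq^2e$, where $e\in H^4(K,\Z)$ is the fundamental class \cite{EiMa,Serr}. By
the K\"unneth theorem, $J$ is $7$-connected with
\[
H_8(J)=\Z,\qquad H_9(J)=0,\qquad H_{10}(J)=\Z_2\oplus\Z_2,
\]
and $H_{10}(J)$ is detected by $e\otimes\Sq^2e$ and $\Sq^2e\otimes e$. Let
$S^8=S^4\wedge S^4\subset J$ be the bottom cell. The pair $(J,S^8)$ is
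$9$-connected, so $\Om_{10}(J,S^8)=H_{10}(J,S^8)=H_{10}(J)$. We get an exact
sequence
\[
\tOm_{10}(S^8)\longrightarrow\tOm_{10}(J)\longrightarrow H_{10}(J).
\]
The group $\tOm_{10}(S^8)=\Om_2=\Z_2$ is generated by
$\eta^2\wedge\mathrm{id}:S^6\wedge S^4\to S^4\wedge S^4$, where $\eta^2$ is
the essential map $S^6\to S^4$. This becomes null-homotopic in $J$, because
$\pi_6(K)=0$. So $\tOm_{10}(J)$ injects into $H_{10}(J)$.

Thus the image of $[Y,a,b]$ in $\tOm_{10}(J)$ is zero as soon as
$\int_Ya\cup\Sq^2b$ and $\int_Y\Sq^2a\cup b$ both vanish. These two numbers
are equal: their sum is $\int_Y\Sq^2(a\cup b)$, which is zero as $Y$ is spin.
This completes Step 1.

\smallskip\noindent\emph{Step 2: $\delta\ne0$.}
Take $Y=\CP^3\times S^2\times S^2$, with degree $2$ generators $h,u,v$, and
put $w=u+v$. Write $\cL_x$ for the complex line bundle with first Chern class
$x$. The $\SU(3)$-bundle $E=\cL_h\oplus\cL_w\oplus\cL_{-h-w}$ has
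\[
c_2(E)=-h^2-hu-hv-2uv.
\]
Each of these four terms is pulled back from a product of two factors of $Y$,
and the remaining factor is a spin boundary. So $f_Y$ vanishes on each term.
If $\delta$ were zero, we would have $f_Y(c_2(E))=0$.

Now compute $f_Y(c_2(E))$ directly. By \eqref{branch}, the adjoint bundle is
the sum of a trivial bundle and the complex bundle
\[
\cL_{h-w}\oplus\cL_{2h+w}\oplus\cL_{h+2w}\oplus E^{\oplus27}.
\]
Trivial bundles have index zero, since $Y$ bounds. Also
\[
\int_Y\hat A(Y)\ch\cL_{kh+lw}=\tfrac16(k^3-k)\,l^2.
\]
This is $1$ for $\cL_{2h+w}$, and $0$ for all the other line bundles that
occur, which have $|k|\le1$. By (I3), $f_Y(c_2(E))=1$. Hence $\delta\ne0$.
\qed

\section{Proof of Theorem \ref{flagthm7}}
\label{s8}

Fix $a\in H^4(X,\Z)$. By Theorem \ref{monodromy}, the torsors $\sN(X,P)$ for
all $E_8$-bundles $P$ with class $a$ are canonically identified. Call the
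common torsor $\sN(a)$. We must construct an element of $\sN(a)$ from a flag
structure $F$.

\smallskip\noindent\emph{Step 1: fillings.}
Choose a flagged submanifold $(L,s)$ Poincar\'e dual to $a$. One exists, since
every class in $H_3(X,\Z)$ is represented by an oriented submanifold, and a
rank $4$ bundle on a $3$-manifold has a nowhere zero section. The orthogonal
complement of $s$ in the normal bundle is oriented with $w_2=0$, and is
therefore trivial. So $s$ is the first vector of an oriented normal framing,
which defines a map $X\to S^4$.

Now $\Om_7(S^4)=\Om_7\oplus\Om_3=0$ by \cite{Miln}. Hence $X$ bounds a compact
spin manifold $W$ containing a normally framed $4$-submanifold $M$, whose
framed boundary is $L$. Call $(W,M)$ a \emph{filling} of $(L,s)$. By Theorem
\ref{upmeier}, the $E_8$-bundle on $W$ whose class is dual to $M$ gives an
isomorphism $\{\pm1\}\to\sN(a)$. Let $\omega(W,M)\in\sN(a)$ be the image
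of~$1$.

\smallskip\noindent\emph{Step 2: comparing two fillings.}
Let $(W_i,M_i)$, $i=0,1$, be fillings of disjoint flagged submanifolds
$(L_i,s_i)$, both dual to $a$. Let $C$ and $D$ be as in \eqref{flag7}. We
claim that
\begin{equation}
\omega(W_1,M_1)=(-1)^D\,\omega(W_0,M_0).
\label{compare}
\end{equation}
In the closed spin $8$-manifold $Z=W_0\cup(X\times[-1,1])\cup(-W_1)$, form the
integral $4$-cycle
\[
\Gamma=M_0+L_0\times[-1,0]+C\times\{0\}+L_1\times[0,1]+M_1,
\]
with the pieces suitably oriented. Its dual class $b$ restricts on $W_i$ to
the dual of $M_i$. Apply Theorem \ref{upmeier} to the three pieces of
$(Z,Q_b)$. The cylinder induces the identity of $\sN(a)$. The bordism $-W_1$
induces the inverse of the map induced by $W_1$, because the double of $W_1$
bounds together with its bundle. So the two orientations in \eqref{compare}
differ by $(-1)^{f_Z(b)}$. By Theorem \ref{index}(a), this sign is
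$(-1)^{\Gamma\bullet\Gamma}$.

To find $\Gamma\bullet\Gamma$, let $\psi$ be a short-time flow of a vector
field on $X$ that equals $s_0$ along $L_0$ and $-s_1$ along $L_1$. Then we may
take $L_0'=\psi L_0$ and $L_1'=\psi^{-1}L_1$. Push $M_0$ off itself along its
first framing vector, and $M_1$ along minus its first framing vector. This
gives parallel copies $M_i'$, with boundary $\psi L_i$. The cycle
\[
\Gamma'=M_0'+\psi L_0\times[-1,\tfrac12]+\psi C\times\{\tfrac12\}
+\psi L_1\times[\tfrac12,1]+M_1'
\]
is homologous to $\Gamma$, and meets it only in $X\times\{0\}$ and
$X\times\{\frac12\}$. Counting the intersections at these two levels gives
\[
\Gamma\bullet\Gamma\equiv C\bullet\psi L_0+L_1\bullet\psi C
\equiv L_0'\bullet C+L_1'\bullet C\equiv D\pmod2.
\]
This proves \eqref{compare}.

\smallskip\noindent\emph{Step 3: the trivialization.}
By \eqref{flag7} and \eqref{compare}, the element
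\[
F(L,s)\cdot\omega(W,M)\in\sN(a)
\]
is the same for any two choices of $(L,s,W,M)$ whose submanifolds $L$ are
disjoint. Given two arbitrary choices, general position provides a third that
is disjoint from both, since $3+3<7$. So the element depends only on $F$ and
$a$. These elements form the required trivialization of $\sN_{E_8}$. \qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{APS} M.F. Atiyah, V.K. Patodi and I.M. Singer, {\it Spectral
asymmetry and Riemannian geometry. III}, Math. Proc. Cambridge Philos. Soc. 79
(1976), 71--99.

\bibitem{AtSi} M.F. Atiyah and I.M. Singer, {\it The index of elliptic
operators: V}, Ann. Math. 93 (1971), 139--149.

\bibitem{BoJo} D. Borisov and D. Joyce, {\it Virtual fundamental classes for
moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. 21 (2017),
3231--3311.

\bibitem{BoSa} R. Bott and H. Samelson, {\it Applications of the theory of
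Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

\bibitem{CGJ} Y. Cao, J. Gross and D. Joyce, {\it Orientability of moduli
spaces of $\Spin(7)$-instantons and coherent sheaves on Calabi--Yau
$4$-folds}, Adv. Math. 368 (2020). arXiv:1811.09658.

\bibitem{DMW} D.-E. Diaconescu, G. Moore and E. Witten, {\it $E_8$ gauge
theory, and a derivation of K-theory from M-theory}, Adv. Theor. Math. Phys. 6
(2003), 1031--1134. hep-th/0005090.

\bibitem{DoSe} S.K. Donaldson and E. Segal, {\it Gauge theory in higher
dimensions, II}, Surveys in Diff. Geom. 16 (2011), 1--41.

\bibitem{DoTh} S.K. Donaldson and R.P. Thomas, {\it Gauge theory in higher
dimensions}, in {\it The Geometric Universe}, Oxford University Press, 1998.

\bibitem{EiMa} S. Eilenberg and S. MacLane, {\it On the groups $H(\Pi,n)$.
II}, Ann. Math. 60 (1954), 49--139.

\bibitem{Joyc} D. Joyce, {\it Conjectures on counting associative $3$-folds in
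$G_2$-manifolds}, Proc. Symp. Pure Math. 99 (2018), 97--160.

\bibitem{JTU} D. Joyce, Y. Tanaka and M. Upmeier, {\it On orientations for
gauge-theoretic moduli spaces}, Adv. Math. 362 (2020), no. 106957.

\bibitem{JoUp} D. Joyce and M. Upmeier, {\it Canonical orientations for moduli
spaces of $G_2$-instantons with gauge group $\SU(m)$ or $\U(m)$}, J. Diff.
Geom. 124 (2023), 199--229.

\bibitem{JU} D. Joyce and M. Upmeier, {\it Bordism categories and orientations
of moduli spaces}, arXiv:2503.20456, 2025.

\bibitem{Karp} I. Karpov, {\it GW/PT-correspondence for CY $4$-folds-I:
Canonical orientations}, arXiv:2610.02061, 2026.

\bibitem{LaMi} H.B. Lawson and M.-L. Michelsohn, {\it Spin geometry},
Princeton University Press, 1989.

\bibitem{Miln} J. Milnor, {\it Spin structures on manifolds}, Enseign. Math. 9
(1963), 198--203.

\bibitem{OhTh} J. Oh and R.P. Thomas, {\it Counting sheaves on Calabi--Yau
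$4$-folds. I}, Duke Math. J. 172 (2023), 1333--1409.

\bibitem{Serr} J.-P. Serre, {\it Cohomologie modulo $2$ des complexes
d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953), 198--232.

\bibitem{Ston} R.E. Stong, {\it Calculation of
$\Omega_{11}^{\rm spin}(K(\Z,4))$}, in {\it Workshop on unified string
theories (Santa Barbara, 1985)}, World Scientific, 1986, 430--437.

\bibitem{Upme} M. Upmeier, {\it Bordism invariance of orientations and real
APS index theory}, Adv. Math. 461 (2025), no. 110048. arXiv:2312.06818.

\bibitem{Walp} T. Walpuski, {\it Gauge theory on $G_2$-manifolds}, PhD thesis,
Imperial College London, 2013.

\bibitem{Witt} E. Witten, {\it On flux quantization in M-theory and the
effective action}, J. Geom. Phys. 22 (1997), 1--13.

\end{thebibliography}

\end{document}
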